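# Double parton distributions at large $x$ and the phase-space correction to forward production of electroweak bosons with heavy mesons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Double parton scattering (DPS) estimates for $ZD$, $WD$ and $WB$ production at LHCb have been corrected for the limited phase space by a factor $(1-x_1-x_2)^n$ with adjustable $n$. We derive the form of this correction from the leading-order evolution equations, keeping two hard scales, flavor mixing and the $1\to2$ splitting term. If the input has a limit at $x_1\to1$, the solution there is a convolution of the single quark density with a function of one variable, whose evolution we solve in closed form. At finite $x_1$ we obtain two-sided bounds for valence quarks, and a parameter-free lower bound that holds for every non-negative input. No $n\ge1$ is compatible with this bound. The power of $1-x_1$ in the correction is instead the small-$x$ slope of the gluon density in the proton remnant.

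## I. Introduction

Baranov, Lipatov, Malyshev, Snigirev and Zotov [1] pointed out that a forward $W$ or $Z$ boson takes so much of the proton momentum that the usual DPS formula has to be modified. They wrote the double parton distribution (DPD) as

$$D_{ab}(x_1,x_2)=f_a(x_1)f_b(x_2)(1-x_1-x_2)^n,\tag{1}$$

with $n=2$ or $3$, which lowers the rates by a factor of two or more. The $ZD$ data [2] are too scarce to fix $n$. A recent $Z+J/\psi$ measurement gives $\sigma_{\rm eff}=16.6\pm4.7$ mb with no such factor [3].

Gaunt and Stirling [4] found that factors like (1) violate the DPD sum rules and proposed an improved input. Its refinement by Diehl *et al.* [5] meets the sum rules to about 10% and is tuned for $x_1\le0.8$. Exact inputs of Dirichlet type are known for pure glue [6], and event generators rescale the densities to the momentum left in the remnant [7]. All of these are models.

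The closest analytic results concern the kinematic boundary. Snigirev [8] extracted the powers of $1-x_1-x_2$, $1-x_1$ and $1-x_2$ generated by evolution, and noted that the splitting term factorizes for one fast and one very slow parton. Diehl, Fabry and Plößl [9] solved the homogeneous equation for $x_1+x_2\to1$. Forward production needs a different region, where $x_1$ is large and $u=x_2/(1-x_1)$ is arbitrary. The second parton then undergoes full singlet evolution, and the splitting term contributes at leading power. To our knowledge no solution has been given there.

We show that in this region Eq. (1) is replaced by

$$x_2D_{qb}(x_1,x_2;\mu_1,\mu_2)\simeq\int_0^1dz\,R_b(z,\mu_2)\,f_q\!\left(x_1+\frac{x_2}{z},\mu_1\right).\tag{2}$$

The boson scale enters only through the measured quark density. The heavy-quark scale enters only through the remnant function $R_b$, which obeys the DGLAP equation with a point source.

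Section II contains the bounds at finite $x_1$. In Sec. III we prove Eq. (2) and compare it with Eq. (1). Section IV applies the results to charm and beauty production, and Sec. V collects the conclusions.

## II. Double parton distributions in the large-$x$ region

We work at leading order with a fixed number of flavors and use $t=\int_{\mu_0^2}^{\mu^2}(d\mu'^2/\mu'^2)\,\alpha_s/2\pi$. The two partons are probed at $t_1\ge t_2>0$, and a superscript 0 marks the input at $\mu_0$. Densities vanish outside the physical region. Convolutions and moments are

$$(E\otimes f)(x)=\int_0^1\frac{d\xi}{\xi}E(\xi)f(x/\xi),\qquad \tilde E(\omega)=\int_0^1d\xi\,\xi^\omega E(\xi).$$

The DGLAP Green function $E_{ab}(\xi,t)$ is non-negative. Its moments are $\tilde E=e^{\gamma(\omega)t}$, with $\sum_a\tilde E_{ab}(1,t)=1$. The nonsinglet Green function $E_v$ sums the histories in which a quark never turns into a gluon, so $0\le E_v\le E_{qq}$. Its anomalous dimension is

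$$\gamma_v(\omega)=C_F\left[\tfrac32-2\gamma_E-\psi(\omega+1)-\psi(\omega+3)\right].\tag{3}$$

The DPD evolution equations have the solution [4,10]

$$D_{ab}=\sum_{a'b'}\Big[E_{aa'}(t_1)\otimes_1E_{bb'}(t_2)\otimes_2D^0_{a'b'}+\int_0^{t_2}\!ds\,E_{aa'}(t_1-s)\otimes_1E_{bb'}(t_2-s)\otimes_2S_{a'b'}(s)\Big],\tag{4}$$

where $\otimes_i$ acts on $x_i$. The splitting sources $S_{ab}$ are non-negative. For the emission of a gluon with momentum fraction $k$,

$$S_{ag}(x,k;s)=\frac{c_a(z)}{k}f_a(x+k,s),\qquad z=\frac{x}{x+k},\tag{5}$$

with $c_q=C_F(1+z^2)$ and $c_g=2C_A(1-z+z^2)^2/z$. Since $c_g\ge9C_A/8>2C_F$, we have $c_a\ge C_F(1+z^2)$ for every parton.

Our tool is a pair of operators that remove momentum $k$ by a shift or by a rescaling:

$$T_k^-f(x)=\frac12\Big[1+\frac{x^2}{(x+k)^2}\Big]f(x+k),\qquad T_k^+f(x)=\frac{1+(1-k)^2}{2}f\Big(\frac{x}{1-k}\Big).\tag{6}$$

Both are zero for $x+k>1$. Let $f\ge0$ be non-increasing for $x\ge x_*$, and let $E\ge0$. Then $E\otimes f$ is also non-increasing there, and for $x\ge x_*$

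$$T_k^-(E\otimes f)\;\le\;E\otimes T_k^-f\;\le\;E\otimes T_k^+f\;=\;T_k^+(E\otimes f).\tag{7}$$

The first step follows from $x/\xi+k\le(x+k)/\xi$ and from the growth of $x/(x+k)$ with $x$. The second holds because $x+k\le1$ implies both $x/(1-k)\le x+k$ and $x/(x+k)\le1-k$. The last holds because rescaling commutes with convolution.

We define the remnant function by

$$R_b(t)=\sum_cE_{bc}(t)\otimes R^0_c+R_b^{\rm pt}(t),\qquad R_b^{\rm pt}(z,t)=2C_F\int_0^tds\,E_{bg}(z,s).\tag{8}$$

It solves $\partial_tR_b=\sum_cP_{bc}\otimes R_c+2C_F\delta_{bg}\,\delta(1-z)$. From it we build

$$\Phi_b^\pm[R,f](x_1,x_2)=\frac1{x_2}\int_0^1dz\,R_b(z)\,T^\pm_{x_2/z}f(x_1).\tag{9}$$

A change of variables shows that applying $E\otimes_2$ to $\Phi^\pm$ replaces $R$ by $E\otimes R$. The source $S_{qg}$ equals $\Phi^-$ with $R=2C_F\delta(1-z)$.

Our first result is a lower bound. *If $D^0\ge0$ and the input single densities are non-negative and non-increasing for $x\ge x_*$, then for all $a,b$, all $x_1\ge x_*$ and all $x_2$*

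$$D_{ab}(x_1,x_2;t_1,t_2)\ge\Phi_b^-[R^{\rm pt}(t_2),f_a(t_1)].\tag{10}$$

To prove it, drop from Eq. (4) the input and all sources with $b'\ne g$. By Eq. (5), the remaining sources are at least $(2C_F/k)T_k^-f_{a'}(s)$. Apply the first inequality in (7) to each $E_{aa'}(t_1-s)$ and sum over $a'$. This gives $(2C_F/k)T_k^-f_a(t_1)$, which does not depend on the splitting time $s$. The $s$ integral then acts on the second parton alone and produces $R^{\rm pt}$.

For valence quarks there is also an upper bound. Put $f_v=f_q-f_{\bar q}$ and $D_{vb}=D_{qb}-D_{\bar qb}$, where $b$ is the gluon or the quark singlet $\Sigma$. *Let $f_v^0\ge0$ be non-increasing for $x\ge x_*$, and let $R^0\ge0$. If*

$$\Phi_b^-[R(t_2),f_v(t_1)]\le D_{vb}(t_1,t_2)\le\Phi_b^+[R(t_2),f_v(t_1)],\qquad x_1\ge x_*,\tag{11}$$

*holds at $t_1=t_2=0$, then it holds for all $t_1\ge t_2\ge0$.*

Indeed, the first parton now evolves with $E_v$ alone. The $g\to q\bar q$ source cancels in $D_{v\Sigma}$, so the only source is $S_{vg}=(2C_F/k)T_k^-f_v$. By (7), evolution up to $t_1$ keeps both the input and this source between the $T^-$ and $T^+$ forms built from $f_v(t_1)$. Evolution of the second parton preserves the inequalities and gives Eq. (8).

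Taking $R^0=0$ shows that the splitting part of $D_{vb}$ obeys (11) with no assumption on the input DPD.

The band (11) also contains inputs that obey the momentum sum rule exactly. Take $f_v^0\propto x^{-p}(1-x)^{\beta_0}$ with $0\le p\le\beta_0-1$, and

$$x_2D^0_{vb}=f_v^0(x_1)\int_u^1dz\,R_b^0(z)(1-u/z)^{\beta_0},\qquad\sum_b\tilde R_b^0(1)=\beta_0+1.\tag{12}$$

Then $\sum_b\int dx_2\,x_2D^0_{vb}=(1-x_1)f_v^0$. The lower inequality in (11) is immediate. The upper one reduces to $\frac12[1+(1-k)^2](1-k)^{p-\beta_0}\ge1$, which holds for these $p$.

The width of the band is easiest to see in moments. For $\omega>0$, the $x_2^\omega$ moment of $\Phi_b^\pm$ is $\tilde R_b(\omega)I^\pm$, where $I^\pm=\int dk\,k^{\omega-1}T_k^\pm f_v$. Using the argument $X$ of $f_v$ as integration variable,

$$I^-(x_1)=\int_{x_1}^1dX\,(X-x_1)^{\omega-1}\,\frac{1+x_1^2/X^2}{2}\,f_v(X,t_1).$$

The integral $I^+$ is the same with an extra factor $x_1X^{-1-\omega}\le x_1^{-\omega}$. Hence, whenever $\tilde R^0(\omega)$ is finite,

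$$1\le\frac{\int dx_2\,x_2^\omega D_{vb}}{\tilde R_b(\omega,t_2)\,I^-(x_1)}\le x_1^{-\omega}.\tag{13}$$

The band closes both for $x_1\to1$ and for $\omega\to0$.

For the splitting part, and more generally for $D^0=\Phi^-$, there is a second upper bound. If $x^\nu f_v^0$ is non-increasing for $x\ge x_1$, with $\nu>\omega$, then $x_1^{-\omega}$ in (13) can be replaced by

$$\rho=\exp\{t_1[\gamma_v(\nu-1-\omega)-\gamma_v(\nu-1)]\}.\tag{14}$$

To see this, write $I^-=[\frac12(1+z^2)(1-z)^{\omega-1}]\otimes[x^\omega f_v]$. It suffices to show $E_v\otimes[x^\omega f_v]\le\rho\,x^\omega E_v\otimes f_v$ for evolution over any interval not longer than $t_1$. The left side differs from $x^\omega E_v\otimes f_v$ by a factor $\xi^{-\omega}$ under the integral. This factor decreases with $\xi$, while $(x/\xi)^\nu f_v(x/\xi)$ does not decrease. Chebyshev's integral inequality with the measure $\xi^{\nu-1}E_v\,d\xi$ bounds the ratio by $\tilde E_v(\nu-1-\omega)/\tilde E_v(\nu-1)\le\rho$.

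As an example, take $x_1=1/3$ and $\omega=0.3$, for which $x_1^{-\omega}=1.39$. The input $f_v^0\propto x^{-1/2}(1-x)^3$ allows $\nu=2$. With $t_1=0.34$, typical of evolution from 1 GeV to $m_W$, Eq. (14) gives $\rho=1.15$. This moment of the splitting part is thus fixed to $\pm7\%$ by the single density at the boson scale.

The transverse distance $y$ between the partons need not be integrated out. At fixed $y$ the evolution is homogeneous [11], so (11) holds with $R^{\rm pt}$ omitted and a $y$-dependent $R^0$. The leading-order initial condition at small $y$ is exactly $\Phi^-$ with $R_b^0=\delta_{bg}\,\alpha_sC_F\,\delta(1-z)/(\pi^2y^2)$.

## III. Solution near the endpoint

We return to the full quark distribution and let $\epsilon=1-x_1\to0$. We assume:

(a) The input DPD is non-negative and obeys $\sum_b\int dx_2\,x_2D^0_{ab}=(1-x_1)f_a^0$. Evolution preserves this sum rule at equal scales [4].

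(b) The input single densities are non-negative and non-increasing near $x=1$, and $f_q^0\simeq A\epsilon^{\beta_0}$ with $\beta_0>2$. The gluon is $o(\epsilon^{\beta_0-1})$, and all other quarks and antiquarks are $o(\epsilon^{\beta_0-2})$.

The counting-rule exponents satisfy (b) for both $u$ and $d$ quarks. We write $\beta_i=\beta_0+2C_Ft_i$ and define

$$H_b(u;\epsilon)=\frac{x_2D_{qb}(x_1,x_2)}{f_q(x_1,t_1)}\bigg|_{x_2=u\epsilon},\qquad M_b(\omega;\epsilon)=\int_0^1du\,u^{\omega-1}H_b(u;\epsilon).\tag{15}$$

The main result is the following. *Suppose the input moments have limits $M_b^0(\omega)$ for $\omega\ge1$. Then at all scales*

$$\lim_{\epsilon\to0}M(\omega;\epsilon)=B(\omega,\beta_1+1)\,\tilde R(\omega,t_2),$$

$$\tilde R(\omega,t)=e^{\gamma(\omega)t}\frac{M^0(\omega)}{B(\omega,\beta_0+1)}+2C_F\,\frac{e^{\gamma(\omega)t}-1}{\gamma(\omega)}\,e_g.\tag{16}$$

Here $B$ is Euler's beta function, $e_g$ is the unit vector in the gluon direction, and the matrix fraction is defined by its power series. This $\tilde R$ is the moment form of Eq. (8).

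Convergence of the moments on $[0,1]$ implies convergence of $\int du\,\phi(u)H_b$ for every continuous weight $\phi$. Whenever $\tilde R^0$ are the moments of a function or measure, the limit is

$$H_b(u)=\int_u^1dz\,R_b(z,t_2)\,(1-u/z)^{\beta_1},\tag{17}$$

which is Eq. (2). Otherwise Eq. (16) defines its meaning. Setting $\omega=1$ gives a new form of the momentum sum rule,

$$\sum_b\int_0^1dz\,z\,R_b(z,t)=\beta_0+2C_Ft+1.\tag{18}$$

The momentum of $R$ is therefore fixed by the endpoint exponent of the single quark density.

We begin the proof with single densities. Karamata's theorem [12] states that a positive measure on $(0,1]$ with moments $\simeq N^{-\theta}L(N)$, where $\theta\ge0$ and $L$ is slowly varying, has weight $\simeq\eta^\theta L(1/\eta)/\Gamma(\theta+1)$ on $[1-\eta,1]$. By Eq. (3), $\tilde E_v(N,t)\simeq c(t)N^{-\theta}$, with $\theta=2C_Ft$ and $c(t)=e^{C_F(3/2-2\gamma_E)t}$. One integration by parts then shows that, for $r>0$,

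$$\varphi\simeq\varphi_0\,\epsilon^r\quad\Longrightarrow\quad E_v(t)\otimes\varphi\simeq\varphi_0\,c(t)\,\frac{\Gamma(r+1)}{\Gamma(r+\theta+1)}\,\epsilon^{r+\theta}.\tag{19}$$

For $\varphi_0=0$ both relations are read as little-$o$ statements.

Flavor mixing does not change the leading term. At large $N$ the off-diagonal elements of $\gamma(N)$ are $O(1/N)$ and connect only quarks with gluons. The diagonal ones do not exceed $\gamma_v(N)$, since $C_A>C_F$. Expanding $e^{\gamma t}$ in the off-diagonal part, the terms with $j$ insertions are bounded by $e^{\gamma_vt}(Ct/N)^j/j!$ for some constant $C$.

It follows that $\tilde E_{qg}=O(N^{-\theta-1})$, while $\tilde E_{qq}-\tilde E_v$ and the flavor-changing $\tilde E_{qq'}$ are $O(N^{-\theta-2})$. Taking $N=1/\epsilon$ bounds their weights on $[1-\epsilon,1]$ by the corresponding powers of $\epsilon$. With (b) we recover the classical result [13]

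$$f_q(t)\simeq f^{\rm d}(t)\equiv E_v(t)\otimes f_q^0\simeq A\,c(t)\frac{\Gamma(\beta_0+1)}{\Gamma(\beta_0+\theta+1)}\,\epsilon^{\beta_0+\theta}.\tag{20}$$

Next we isolate the direct part $D^{\rm d}$ of Eq. (4), in which the first parton is the quark $q$ throughout. That is, we keep $a'=q$, replace $E_{qq}$ by $E_v$, and keep only the source $S_{qg}$, built from $f^{\rm d}$. Then $D-D^{\rm d}\ge0$.

The $x_2^\omega$ moment of the input is $\simeq AM^0(\omega)\epsilon^{\beta_0+\omega}$. We apply (19) with $r=\beta_0+\omega$ and divide by $\epsilon^\omega f_q$. The input term of $D^{\rm d}$ then contributes to $M$ the amount

$$\frac{B(\omega,\beta_1+1)}{B(\omega,\beta_0+1)}\,e^{\gamma(\omega)t_2}M^0(\omega).\tag{21}$$

By (7), the splitting term of $D^{\rm d}$ lies between $\Phi^\pm[R^{\rm pt},f^{\rm d}]$. By (20), both integrals $I^\pm$ are $\simeq B(\omega,\beta_1+1)\epsilon^\omega f_q$. This term therefore contributes

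$$B(\omega,\beta_1+1)\,\tilde R^{\rm pt}(\omega,t_2).\tag{22}$$

The sum of (21) and (22) is Eq. (16).

It remains to show that $D-D^{\rm d}$ is negligible. Evolving the sum rule in the first scale gives

$$\sum_b\int dx_2\,x_2D_{qb}=\sum_aE_{qa}(t_1-t_2)\otimes[(1-x)f_a(t_2)].$$

Inside this convolution $1-x\le\epsilon$. Replacing the right side by $E_v(t_1-t_2)\otimes[(1-x)f^{\rm d}(t_2)]$ therefore changes it by at most $\epsilon[f_q(t_1)-f^{\rm d}(t_1)]=o(\epsilon f_q)$. Equation (19) now yields

$$\sum_bM_b(1;\epsilon)\to\frac{\beta_2+1}{\beta_1+1}=\frac{\beta_0+1}{\beta_1+1}+\frac{2C_Ft_2}{\beta_1+1}.\tag{23}$$

The two terms on the right are exactly (21) and (22) at $\omega=1$, summed over $b$. So the non-negative remainder has a vanishing moment at $\omega=1$. Since $u\le1$, all its higher moments vanish too. This completes the proof.

The Dirichlet form of Ref. [6] and the input (12) both have the required limit. The phase-space factors of Refs. [4,5] give $H_g^0\simeq x_2g(x_2)(1-u)^2$. This has a finite nonzero limit only if $xg(x,\mu_0)$ tends to a nonzero constant.

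Three consequences hold whether or not the input has a limit.

First, Eqs. (10) and (20) with Fatou's lemma give

$$\liminf_{\epsilon\to0}H_g(u;\epsilon)\ge H^{\rm pt}(u)=\int_u^1dz\,R_g^{\rm pt}(z,t_2)(1-u/z)^{\beta_1}.\tag{24}$$

This bound is optimal under (a) and (b). The input $D^0_{ab}=\delta_{bg}f_a^0\,\epsilon^{-1}\delta(x_2-\epsilon^2)$ has $M^0(\omega)=0$ for $\omega>1$, so its limit at $u>0$ is $H^{\rm pt}$.

The bound is also strictly positive for $0<u<1$. At large $N$ we have $\tilde E_{gg}=e^{\gamma_{gg}s}+O(N^{-2})$ and $\gamma_{gg}\simeq-2C_A\ln N$, so $\tilde R_g^{\rm pt}(N)\simeq C_F/(C_A\ln N)$. By Karamata's theorem, $R_g^{\rm pt}$ has weight $\simeq C_F/[C_A\ln(1/\eta)]$ on $[1-\eta,1]$.

Second, Eq. (1) is excluded. It gives $H_g=\epsilon^n(1-u)^n\,x_2g(x_2)$, and hence

$$\int_0^1du\,H_g\le\epsilon^{n-1}\int_0^\epsilon dx\,xg(x).$$

This tends to zero for $n\ge1$, contradicting (24). If $xg=O(x^{-\lambda})$, then $H_g\to0$ at fixed $u$ for every $n>\lambda$, and these values are excluded as well. The bound (24) does not use the sum rule, so the deficit cannot be repaired by assigning the missing momentum to other partons.

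Third, the boundary itself has a different exponent. Let $\delta=1-x_1-x_2\to0$ at fixed $x_2$, with $x_1$ in the range where the input densities are non-increasing. Only $1-z\le\delta/(1-x_1)$ contributes to Eq. (9). There $T_k^\pm f^{\rm d}$ is at most of order $\delta^{\beta_1}$, and it is of this order on the upper half of the interval. With the weight of $R_g^{\rm pt}$ found above, the direct splitting term lies between two constant multiples of $\delta^{\beta_1}/\ln(1/\delta)$. The full $D_{qg}$ cannot vanish faster.

The ansatz (1) thus uses one exponent for two different things, the vanishing at the boundary and the cost of a large $x_1$ at small $x_2$.

At fixed $y$, the structure (2) survives higher-order evolution in moment space. Take a multiplicatively renormalized nonsinglet combination for the first parton, and divide the double moment of the DPD by $\tilde f(N,\mu_1)$. To any order, this ratio is independent of $\mu_1$ and obeys the DGLAP equation in $\mu_2$. If it behaves as $\Gamma(\omega)N^{-\omega}\tilde R(\omega,y)$ at one pair of scales, which is the large-$N$ form of (2), it does so at all scales.

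## IV. Charm- and beauty-associated production

We keep the transverse factorization used in Ref. [1]. The forward proton then multiplies the differential DPS formula $d\sigma_W\,d\sigma_D/\sigma_{\rm eff}$ by $K=D_{qg}/(f_qg)$. At large $x_1$, Eq. (17) gives

$$K(x_1,x_2)\simeq\frac{H_g\big(x_2/(1-x_1)\big)}{x_2\,g(x_2)}.\tag{25}$$

If $H_g\propto u^{-\lambda}$ over the range sampled, then $K\propto(1-x_1)^\lambda$ at fixed $x_2$. The dependence of the DPS yield per boson on the boson rapidity is therefore tied to the gluon spectrum in the remnant. The splitting term is known to enter with a larger geometric weight [14]. This multiplies $R^{\rm pt}$ by a constant and leaves the form (25) intact.

At moderate $x_1$ one should use Eq. (13). If the gluon density in the other proton behaves as $xg\propto x^{-\omega}$, the heavy-quark cross section at fixed pair mass, integrated over rapidity, weights the forward gluon by $x_2^\omega$. For inputs in the band (11), the $x_1$ dependence of the valence correction is then $I^-(x_1)/f_v(x_1)$, up to a factor between 1 and $x_1^{-\omega}$.

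The normalization of $K$ depends on the nonperturbative function $R^0$, which evolution does not determine. **The numbers below are therefore an estimate and are not part of what we have proved.** For this estimate we identify $H_g(u)$ with $ug(u)$, as in Ref. [7], and extend Eq. (25) to the whole LHCb range. We also assume that $xg$ falls no faster than $x^{-\lambda}$ between $x_2$ and $u$, so that $K\ge(1-x_1)^\lambda$.

Let $K_n$ be the averaged correction factor of Ref. [1]. It is the $n$th moment of a variable lying between 0 and $1-x_1$. Hölder's inequality then gives, for $0<\lambda<2$,

$$\langle K\rangle\ge K_\lambda\ge K_2\,(K_2/K_3)^{2-\lambda}.\tag{26}$$

The values of $(K_2,K_3)$ in Ref. [1] are $(0.49,0.40)$ for $ZD$, $(0.48,0.38)$ for $WD$ and $(0.45,0.36)$ for $WB$. Even for a slope as large as $\lambda=0.7$, the right side of (26) is 0.64, 0.65 and 0.60, respectively.

**Table I.** Fiducial cross sections times leptonic branching fractions, in pb. The single parton scattering (SPS), $n=0$ and $n=2$ columns follow from Ref. [1]. The last column is the estimate (26) with $\lambda=0.7$. All DPS entries carry the uncertainty of $\sigma_{\rm eff}=15\pm5$ mb.

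| channel | SPS | DPS, $n=0$ | DPS, $n=2$ | DPS, Eq. (26) |
|---|---|---|---|---|
| $ZD^0+ZD^+$ | 0.85 | 3.35 | 1.65 | $\gtrsim2.1$ |
| $W^+D^+$ | 2.9 | 12.3 | 5.9 | $\gtrsim8.0$ |
| $W^-D^-$ | 1.4 | 8.9 | 4.3 | $\gtrsim5.8$ |
| $W^+B^+$ | 4.2 | 5.5 | 2.5 | $\gtrsim3.3$ |
| $W^-B^-$ | 1.9 | 4.0 | 1.8 | $\gtrsim2.4$ |

The summed $ZD$ rate starts at about 3.0 pb, compatible with the measured 2.94 pb, which rests on eleven events [2]. The DPS dominance of same-sign $WD$ production is strengthened. For $W^-B$, the $n=2$ correction leaves DPS slightly below SPS, whereas our estimate places it above.

## V. Conclusions

We have obtained the following results from the leading-order evolution of double parton distributions.

(i) At $x_1\to1$, under conditions (a) and (b), any input that has a limit evolves into the convolution (2). The remnant function is given in closed form by Eq. (16), and its momentum is the quark endpoint exponent plus one.

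(ii) At finite $x_1$, with non-increasing input densities, every non-negative input leads to the parameter-free bound (10). For valence quarks, the band (11) is preserved by evolution and always contains the splitting part. Its width is given by Eqs. (13) and (14).

(iii) The factor $(1-x_1-x_2)^n$ with $n\ge1$ falls below the bound by an unlimited factor as $x_1\to1$. The correct dependence is the scaling law (25), in which the power of $1-x_1$ is the slope of the remnant gluon density. The absolute LHCb rates still require the nonperturbative input $R^0$.
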